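\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\M{\mathcal M}
\def\Ob{\overline\Omega}
\DeclareMathOperator{\dist}{dist}

\title{Optimal H\"older regularity in mixed boundary value problems for fully nonlinear degenerate or singular equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global H\"older regularity of solutions of mixed Dirichlet--Neumann problems for fully nonlinear equations which may be degenerate or singular. When the two parts of the boundary meet along a $C^{1,\sigma}$ manifold, we determine the best exponent in terms of the ellipticity constants, and we show that it is attained. We then let the Dirichlet part be an arbitrary closed set, and we give a metric condition on it which is necessary and sufficient for a global H\"older estimate to hold for all ellipticity constants. Some sets of measure zero satisfy the condition, and some sets of uniformly positive density do not.
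\end{abstract}

\section{Introduction}

In this paper we determine how regular the solutions of a fully nonlinear mixed problem are, and for which partitions of the boundary they are H\"older continuous at all. Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain of class $C^2$, let $\D\subset\partial\Omega$ be closed and nonempty, and set $\N=\partial\Omega\setminus\D$. The problem is
\begin{equation}\label{P}
\left\{\begin{array}{c}
-|\nabla u|^\alpha F(x,\nabla u,D^2u)=f\quad\hbox{in }\Omega,\\[1ex]
u=0\ \hbox{ on }\D,\qquad \dfrac{\partial u}{\partial\vec n}=0\ \hbox{ on }\N,
\end{array}\right.
\end{equation}
where $\alpha>-1$, $f$ is bounded, and $F$ is uniformly elliptic with constants $0<a\le A$. The model cases are Pucci's operators
$$\M^+(M)=A\,{\rm tr}(M^+)-a\,{\rm tr}(M^-),\qquad \M^-(M)=-\M^+(-M).$$

Birindelli, Demengel and Leoni \cite[Theorem 4.8]{BDL} proved that, if the interface $\Gamma=\D\cap\overline\N$ is a $C^2$ manifold, solutions belong to $C^{0,\gamma}(\Ob)$ for some $\gamma>0$. The exponent is not computed there, and the barrier used requires it to be exponentially small in $A/a$. We improve this theorem in two directions.

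First, we find the best exponent. Set $\omega=a/A$ and let $\gamma^*\in(0,1)$ be the unique root of $\Theta(\gamma)=\pi$, where
\begin{equation}\label{Theta}
\Theta(\gamma)=\int_0^{1/\sqrt\omega}\frac{(1+\omega)(1+\omega t^2)}{(1+t^2)\left[(1-\omega)(1-\omega t^2)+\gamma\omega(1+t^2)\right]}\,dt .
\end{equation}
Theorem \ref{main1} states that, if $\Gamma$ is of class $C^{1,\sigma}$, then
$$\|u\|_{C^{0,\gamma^*}(\Ob)}\le C\|f\|_\infty^{1/(1+\alpha)} .$$
For $F=\M^+$ the exponent cannot be increased at any point of $\Gamma$, whatever $\Omega$, $N$ and $\alpha$ are. One has $\gamma^*=\frac12$ for $A=a$, and $\gamma^*\sim\frac4e\exp\big(-\frac\pi2\sqrt{A/a}\big)$ as $A/a\to\infty$.

Second, we remove every assumption on $\Gamma$. Theorem \ref{main2} states that a global H\"older estimate holds for all operators, whatever their ellipticity constants, \emph{if and only if} $\D$ is thick in the sense of Definition \ref{thick}. Roughly speaking, one starts from a tiny neighborhood of $\D$ in $\partial\Omega$ and repeatedly doubles the balls it contains, allowing geometrically increasing radii. Thickness means that, at a positive proportion of scales, this produces a ball comparable with the scale. Sets with Lipschitz boundary are thick, and so are certain Cantor sets of measure zero. On the other hand, there is a set of uniformly positive density for which, when $A/a$ is large, not even a continuous solution exists. The main difficulty is the necessity of the condition, which rests on a barrier built over many scales at once (Lemma \ref{Z}).

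Both results concern classes of operators. A particular $F$ may have smoother solutions than $\M^+$. For one fixed ratio $A/a$ we obtain a sufficient condition and a necessary one, but with different values of a parameter.

For linear equations, the threshold $\frac12$ and optimal H\"older estimates go back to Shamir \cite{Sh} and Lieberman \cite{Li}. Rough partitions are treated in \cite{ER} for operators in divergence form. For linear operators in nondivergence form, growth lemmas with mixed conditions, in terms of Landis' $s$-capacity, are proved in \cite{IN,CIN}. For the fully nonlinear Dirichlet problem, a Wiener type criterion is studied in \cite{LL}. As to the equation in \eqref{P}, we refer to \cite{Pa} and to the recent paper \cite{BKK} for pure Neumann and oblique conditions. To our knowledge, neither the best exponent nor a necessary and sufficient condition was known for \eqref{P}.

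The homogeneous solutions of Pucci's equations in planar sectors are due to Oddson \cite{Od}, Miller \cite{Mi} and, in explicit form, Leoni \cite{Le}. The function $\Theta$ is the function $h_{A/a}$ of \cite{Le}. These solutions also govern the thin obstacle problem for Pucci's operator \cite{CFR}. We use the equation only where the gradient is large, as in \cite{IS}. Our sufficiency proof is modelled on the ink spots of Krylov and Safonov \cite{KS} and on Savin's contact sets \cite{Sa}, with single points in place of sets of positive measure. The failure of positive density should be compared with the singular harmonic measures of \cite{Wu}, and the averaging over scales with the criterion of \cite{CT} for Green's functions.

The plan is the following. Section 2 contains the assumptions and the notion of solution. In Section 3 we reduce the global estimate to a decay estimate at $\D$. Section 4 is devoted to the optimal exponent, and Section 5 to arbitrary Dirichlet sets. Two technical proofs are deferred to Section 6, the Appendix.

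\section{Notation and assumptions}

We denote by $\mathcal S$ the space of symmetric $N\times N$ matrices and by $\vec n$ the unit outer normal. For $y\in\partial\Omega$, the set $\Delta(y,\rho)=\partial\Omega\cap B(y,\rho)$ is called a surface ball. We fix a $1$-Lipschitz function $d\in C^2(\Ob)$ with $0\le d\le\dist(\cdot,\partial\Omega)$, which equals $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. Since $\Omega$ is of class $C^2$, there is $L_0$ such that
\begin{equation}\label{ext}
(x-y)\cdot\vec n(x)\ge-L_0|x-y|^2\qquad\hbox{for }x\in\partial\Omega,\ y\in\Ob .
\end{equation}
The operator $F:\Ob\times(\R^N\setminus\{0\})\times\mathcal S\to\R$ is always assumed to satisfy:
\begin{itemize}
\item[(H1)] $F(x,p,O)=0$;
\item[(H2)] $a\,{\rm tr}(P)\le F(x,p,M+P)-F(x,p,M)\le A\,{\rm tr}(P)$ for $P\ge0$;
\item[(H3)] for a modulus of continuity $\varpi$ and a constant $L_F$,
$$|F(x,p,M)-F(y,p',M)|\le\varpi\Big(|x-y|+\frac{|p-p'|}{|p|}\Big)|M|+L_F|p-p'|.$$
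\end{itemize}
Condition (H3) is weaker than the conditions of \cite{BDL}, where $F$ is H\"older continuous in $x$ with exponent larger than $\frac12$. It also allows for the $p$-Laplacian. In Section 4 only, we assume:
\begin{itemize}
\item[(H4)] $\D$ is an $(N-1)$-dimensional submanifold of $\partial\Omega$ with nonempty boundary $\Gamma$ of class $C^{1,\sigma}$, for some $\sigma\in(0,1)$.
\end{itemize}

\begin{defi}\label{def}
A function $u\in USC(\Ob)$ is a subsolution of \eqref{P} with datum $f$ if $u\le0$ on $\D$ and, whenever $u-\phi$ has a local maximum at $x$:
\begin{itemize}
\item[(i)] if $x\in\N$ and $\phi\in C^1$, then $\partial_{\vec n}\phi(x)\le0$;
\item[(ii)] if $x\in\Omega$, $\phi\in C^2$ and $\nabla\phi(x)\ne0$, then $-|\nabla\phi|^\alpha F(x,\nabla\phi,D^2\phi)\le f$ at $x$.
\end{itemize}
Supersolutions $v\in LSC(\Ob)$ are defined by reversing the signs. A solution is both a subsolution and a supersolution.
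\end{defi}

This is \cite[Definition 2.1]{BDL} without the condition on locally constant functions, which our estimates do not need. A zero order term can be absorbed in $f$. If $v$ is a supersolution, then $-v$ is a subsolution for the operator $-F(x,-p,-M)$, which satisfies the same assumptions.

Throughout, $K$ is any positive number such that $K^{1+\alpha}$ bounds the sup norm of the data. Then $|f|\,|p|^{-\alpha}\le|p|$ for $|p|\ge K$. Hence, in case (ii),
\begin{equation}\label{large}
|\nabla\phi(x)|\ge K\quad\Longrightarrow\quad \M^+(D^2\phi)\ge F(x,\nabla\phi,D^2\phi)\ge-|\nabla\phi|\ \hbox{ at }x .
\end{equation}

\begin{defi}\label{global}
We say that \emph{the global estimate holds with exponent $\gamma$} if there is $C$ such that every subsolution $u$ and every supersolution $v$, with possibly different data, satisfy for all $x,y\in\Ob$
\begin{gather}
u(x)\le CK\dist(x,\D)^\gamma,\qquad v(x)\ge-CK\dist(x,\D)^\gamma,\label{E1}\\
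u(x)-v(y)\le\max_{\Ob}(u-v)^++CK|x-y|^\gamma.\label{E2}
\end{gather}
In particular, solutions then satisfy $\|u\|_{C^{0,\gamma}(\Ob)}\le C\|f\|_\infty^{1/(1+\alpha)}$.
\end{defi}

\begin{rema}\label{hopf}
Let $F=\M^+$ and let $v\ge0$ be a supersolution with datum $0$, not identically zero in $\Omega$. Then $v>0$ in $\Omega\cup\N$. Indeed, Hopf's classical barrier has nonvanishing gradient, so the usual proofs of the strong maximum principle and of the boundary point lemma apply.
\end{rema}

\section{Preliminary results}

Let $u$ be a subsolution and set $U=u^+$. Then $U=0$ on $\D$. Moreover, $U$ satisfies the inequality $\M^+(D^2\phi)\ge-|\nabla\phi|$ of \eqref{large} in $\Omega$, and it satisfies (i) of Definition \ref{def} \emph{on the whole of} $\partial\Omega$. Indeed, at a contact point where $U>0$ the test function also touches $u$. At a contact point where $U=0$ it has a local minimum relative to $\Ob$.

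Given $Q\subset\Ob$ and $\lambda\ge K$, we call $z\in Q$ a \emph{$\lambda$-point} (in $Q$) if
$$U(x)\le U(z)+\lambda|x-z|\qquad\hbox{for all }x\in Q .$$

\begin{lemme}\label{key}
There are $C_1\ge2$ and $\rho_0>0$, depending only on $\Omega,a,A$, with the following property. Let $y\in\Ob$, $\rho\le\rho_0$ and $\Sigma:=\Ob\cap\overline B(y,4\rho)\subset Q$. If $\overline B(y,2\rho)$ contains a $\lambda$-point, then $B(y,\rho)$ contains a $C_1\lambda$-point. If $y\in\partial\Omega$, this point can be found in $\Delta(y,\rho)$.
\end{lemme}

\begin{proof}
Write $\xi=(x-y)/\rho$. For the first and the second assertion respectively, set
\begin{align*}
h&=|\xi|^2-\frac{d(x)-d(y)}{8\rho}, & T&=\Ob\cap B(y,\rho);\\
h&=|\xi|^2+\frac{d(x)}{16\rho}\Big(\frac14-|\xi|^2\Big), & T&=\Delta(y,\rho).
\end{align*}
In both cases $|h|+\rho|\nabla h|+\rho^2|D^2h|\le C$ in $\Sigma$. Also, $h\le5$ where $|\xi|\le2$, and $h\ge12$ where $|\xi|=4$. We claim that, for $\rho_0$ small,
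$$\rho|\nabla h|\ge c\ \hbox{ in }\Sigma\setminus T,\qquad\partial_{\vec n}h>0\ \hbox{ on }(\Sigma\cap\partial\Omega)\setminus T .$$
In the first case this is immediate from \eqref{ext}. In the second,
$$\rho\nabla h=2\Big(1-\frac d{16\rho}\Big)\xi+\frac1{16}\Big(\frac14-|\xi|^2\Big)\nabla d .$$
This vector has norm at least $|\xi|$ if $|\xi|\ge\frac14$. If $|\xi|\le\frac14$, its component along $\nabla d$ is at least $\frac3{256}-C\rho$, because $\xi\cdot\nabla d=d/\rho+O(\rho)$. Finally, $\rho\,\partial_{\vec n}h\ge\frac3{64}-C\rho$ at boundary points with $|\xi|\ge1$. The claim follows.

Let $\phi=-M\lambda\rho\,e^{-sh}$. Choose $s$ so large that $\M^+(D^2\phi)+|\nabla\phi|<0$ in $\Sigma\setminus T$. Then choose $M$ so large that $|\nabla\phi|\ge\lambda$ there and $M(e^{-5s}-e^{-12s})>6$.

Let $z$ be the given $\lambda$-point and let $z'$ maximize $U-\phi$ on $\Sigma$. Since $U\le U(z)+6\lambda\rho$ in $\Sigma$, we have $|z'-y|<4\rho$. The equation and the Neumann condition now force $z'\in T$. Hence
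$$U(x)\le U(z')+\phi(x)-\phi(z')\le U(z')+C\lambda|x-z'|\qquad\hbox{in }\Sigma .$$
If $x\in Q\setminus\Sigma$, then $|z-z'|\le3\rho\le|x-z'|$, and so
$$U(x)\le U(z)+\lambda|x-z|\le U(z')+(C+2)\lambda|x-z'|.\qedhere$$
\end{proof}

\begin{prop}\label{reduce}
Let $\gamma\in(0,1)$. Suppose that every subsolution, for every operator with ellipticity constants $a,A$, satisfies
\begin{equation}\label{decay}
u(x)\le C_0\,(\max u^++K)\dist(x,\D)^\gamma\qquad\hbox{in }\Ob .
\end{equation}
Then the global estimate holds with exponent $\gamma$, and $C$ depends only on $C_0,\gamma,\Omega,a,A,\varpi,L_F$.
\end{prop}

\begin{proof}
Fix $\bar x\in\D$ and $\rho\le\rho_0$ with $C_0\rho^\gamma\le\frac12$. A maximum point of $U$ is a $K$-point in $\Ob$. Join it to $\bar x$ by a chain of $k\le k(\Omega,\rho)$ points of $\Ob$, consecutive ones being at distance at most $\rho$. Lemma \ref{key} gives a $C_1^kK$-point $z\in B(\bar x,\rho)$. Therefore
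$$\max U\le U(z)+CK\le\tfrac12(\max U+K)+CK .$$
Thus $\max U\le CK$, and \eqref{E1} follows. The passage from \eqref{E1} to \eqref{E2} is carried out in Section \ref{app1}.
\end{proof}

\section{Optimal global H\"older regularity}

We begin in the plane, with polar coordinates $(r,\theta)$. The function $\Theta$ in \eqref{Theta} is continuous and strictly decreasing on $(0,1]$, with $\Theta(0^+)=+\infty$ and $\Theta(1)=\frac\pi2$. Hence $\gamma^*$ is well defined. The next lemma is the limiting case, that of a slit plane, of the computation in \cite{Le}. We include a short proof.

\begin{lemme}\label{plane}
There is $\varphi\in C^2([0,\pi])$ with $\varphi>0$ in $[0,\pi)$, $\varphi'(0)=\varphi(\pi)=0$ and $\varphi'(\pi)<0$, such that $W=r^{\gamma^*}\varphi(\theta)$ satisfies $\M^+(D^2W)=0$.
\end{lemme}

\begin{proof}
Let $\gamma\in(0,1)$. In the polar frame, $D^2(r^\gamma\varphi)=r^{\gamma-2}H$ with
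$$H=\begin{pmatrix}\gamma(\gamma-1)\varphi&(\gamma-1)\varphi'\\(\gamma-1)\varphi'&\varphi''+\gamma\varphi\end{pmatrix}.$$
By ellipticity, $\M^+(H)=0$ is equivalent to an equation $\varphi''=\mathcal G(\varphi,\varphi')$ with $\mathcal G$ Lipschitz and $\mathcal G(0,0)=0$. Let $\varphi$ be the solution with $\varphi(0)=1$, $\varphi'(0)=0$. By uniqueness, $\varphi$ and $\varphi'$ never vanish together. It suffices to show that the first zero of $\varphi$ is $\Theta(\gamma)$.

As long as $\varphi>0$ we have $H_{11}<0$, so the eigenvalues of $H$ are $-\mu$ and $\omega\mu$ with $\mu>0$. The eigenvector of $-\mu$ can be written $(1,-t)$ with $\omega t^2<1$, and
$$H=\frac\mu{1+t^2}\begin{pmatrix}\omega t^2-1&(1+\omega)t\\(1+\omega)t&\omega-t^2\end{pmatrix}.$$
Comparing the two expressions, we find for $z=\varphi'/\varphi$
$$z=-\frac{\gamma(1+\omega)t}{1-\omega t^2},\qquad z'+z^2+\gamma=\gamma(1-\gamma)\frac{\omega-t^2}{1-\omega t^2}.$$
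The first identity shows that $t$ is a $C^1$ function of $\theta$ with $t(0)=0$. Inserting it in the second gives
$$(1+\omega)(1+\omega t^2)\,t'=(1+t^2)\left[(1-\omega)(1-\omega t^2)+\gamma\omega(1+t^2)\right].$$
So $t$ increases and reaches $1/\sqrt\omega$ at $\theta=\Theta(\gamma)$. This is exactly when $z\to-\infty$, that is, when $\varphi$ vanishes.
\end{proof}

\begin{rema}
If $A=a$, then $\Theta(\gamma)=\pi/(2\gamma)$ and $\gamma^*=\frac12$. If $\gamma<1-\omega$, set $P=1-\omega+\gamma\omega$ and $Q=1-\omega-\gamma$. Partial fractions give
$$\Theta(\gamma)=\arctan\frac1{\sqrt\omega}+\frac{(2-\gamma)\sqrt\omega}{\sqrt{PQ}}\,{\rm artanh}\sqrt{Q/P}.$$
For instance, $\gamma^*\approx0.278$ when $A=2a$. As $\omega\to0$ we have $\gamma^*\to0$, and the equation $\Theta=\pi$ becomes
$$\sqrt\omega\,\big(1+O(\omega+\gamma^*)\big)\log(4/\gamma^*)=\tfrac\pi2+\sqrt\omega+O(\omega^{3/2}).$$
Hence $\gamma^*\sim\frac4e\exp\big(-\frac\pi2\sqrt{A/a}\big)$.
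\end{rema}

We now carry $W$ over to $\Omega$ without losing anything in the exponent. Set $\varrho=\dist(\cdot,\Gamma)$.

\begin{lemme}\label{barriers}
Assume {\rm(H4)}. There are $\varrho_0>0$ and continuous functions $w_\pm$ on $\Ob\cap\{\varrho\le\varrho_0\}$, of class $C^2$ outside $\D$, such that:
\begin{itemize}
\item[(i)] $|\nabla w_\pm|\ge1$, $\ \M^+(D^2w_+)+|\nabla w_+|<0$ and $\M^+(D^2w_-)>0$ in $\Omega$;
\item[(ii)] $\pm\partial_{\vec n}w_\pm>0$ on $\N$;
\item[(iii)] $0<w_+\le C\varrho^{\gamma^*}$ outside $\Gamma$, $\ w_-<0$ on $\D\setminus\Gamma$, and $w_\pm=0$ on $\Gamma$;
\item[(iv)] $w_-(\bar x-t\vec n(\bar x))\ge c\,t^{\gamma^*}$ for $\bar x\in\Gamma$ and small $t>0$.
\end{itemize}
\end{lemme}

\begin{proof}
Write $\gamma=\gamma^*$. On $\Gamma$, let $\nu$ be the unit vector tangent to $\partial\Omega$, normal to $\Gamma$ and pointing into $\N$. It is $\sigma$-H\"older continuous, and $|\nu(x)\cdot(y-x)|\le C|y-x|^{1+\sigma}$ for $x,y\in\Gamma$. Whitney's extension theorem \cite[Ch.~VI, \S2.3]{St} therefore gives $s\in C^{1,\sigma}(\R^N)\cap C^\infty(\R^N\setminus\Gamma)$ with
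$$s=0,\quad\nabla s=\nu\ \hbox{ on }\Gamma,\qquad|D^2s|\le C\varrho^{\sigma-1}.$$
Let $(r,\theta)$ be the polar coordinates of $(s(x),d(x))$. Near $\Gamma$ we have $r=\varrho(1+O(\varrho^\sigma))$. There, $\N$ corresponds to $\theta=0$ and $\D\setminus\Gamma$ to $\theta=\pi$.

The $2\times N$ matrix $J$ with rows $\nabla s,\nabla d$ satisfies $JJ^t=I+O(r^\sigma)$. The function $V=W(s,d)$ has Hessian $J^tD^2W\,J+O(r^{\gamma+\sigma-2})$. The nonzero eigenvalues of $J^tD^2W\,J$ are those of $(JJ^t)^{1/2}D^2W(JJ^t)^{1/2}$. By Lemma \ref{plane},
$$|\M^+(D^2V)|\le Cr^{\gamma+\sigma-2},\qquad c\,r^{\gamma-1}\le|\nabla V|\le Cr^{\gamma-1},$$
and $|\partial_{\vec n}V|\le Cr^{\gamma+\sigma-1}$ on $\N$.

Let $\epsilon=\sigma/3$ and $\mu=\gamma+\sigma/2$, so that $\gamma(1+\epsilon)<\mu<\gamma+\sigma$. Define
$$w_\pm=V\mp V^{1+\epsilon}\pm r^\mu(4-\theta).$$
The Hessian of $w_\pm$ equals
$$\big(1\mp(1+\epsilon)V^\epsilon\big)D^2V\mp\epsilon(1+\epsilon)V^{\epsilon-1}\nabla V\otimes\nabla V+O(r^{\mu-2}).$$
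Since $0<V\le Cr^\gamma$ in $\Omega$, we get
$$\pm\M^+(D^2w_\pm)\le Cr^{\gamma+\sigma-2}-c\,r^{\gamma(1+\epsilon)-2}+Cr^{\mu-2}.$$
For small $r$ the negative term dominates the other two, and it also dominates $|\nabla w_\pm|$, which is comparable with $r^{\gamma-1}$. This proves (i). On $\N$ we have $\pm\partial_{\vec n}w_\pm=r^{\mu-1}+O(r^{\gamma+\sigma-1})$, which gives (ii). Property (iii) is clear, and (iv) holds because $\theta\to\frac\pi2$ along the normal.
\end{proof}

We come to the main result of this section.

\begin{theo}\label{main1}
Assume {\rm(H1)--(H4)} and let $\alpha>-1$.
\begin{itemize}
\item[(i)] The global estimate \eqref{E1}--\eqref{E2} holds with exponent $\gamma^*$, with a constant independent of $\alpha$. In particular, every solution of \eqref{P} satisfies
$$\|u\|_{C^{0,\gamma^*}(\Ob)}\le C\|f\|_\infty^{1/(1+\alpha)}.$$
\item[(ii)] Let $F=\M^+$ and $f\ge0$, and let $u\ge0$ be a solution, not identically zero. Then there is $c>0$ such that
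$$u(\bar x-t\vec n(\bar x))\ge c\,t^{\gamma^*}\qquad\hbox{for all }\bar x\in\Gamma\hbox{ and small }t>0 .$$
Hence $u$ is not H\"older continuous with any exponent $\gamma>\gamma^*$ at any point of $\Gamma$.
\end{itemize}
\end{theo}

\begin{proof}
(i) By Proposition \ref{reduce} it suffices to prove \eqref{decay}. Let $u$ be a subsolution and set $\mathcal K=\max u^++K$. For $C\ge1$ large, $u\le C\mathcal Kw_+$ on $\{\varrho=\varrho_0\}$ and on $\D\cap\{\varrho\le\varrho_0\}$. By Lemma \ref{barriers} and \eqref{large}, the function $u-C\mathcal Kw_+$ has no local maximum in $\Omega\cup\N$. It is therefore nonpositive, and
\begin{equation}\label{gam}
u\le C\mathcal K\varrho^{\gamma^*}\qquad\hbox{in }\Ob .
\end{equation}
Now let $\bar x\in\D$ and $\rho=c\,\varrho(\bar x)$. Here $c$ is so small that $\Delta(\bar x,3\rho)\subset\D$ and that the ball $B(y,\rho)$, with $y=\bar x+\rho\vec n(\bar x)$, is exterior to $\Omega$. If $|x-\bar x|\ge\rho$, then \eqref{gam} gives $u(x)\le C\mathcal K|x-\bar x|^{\gamma^*}$.

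For the remaining points, let $\psi(x)=1-(\rho/|x-y|)^k$ with $k$ large. In $\Omega\cap B(y,2\rho)$ we have $\M^+(D^2\psi)+|\nabla\psi|<0$ and $|\nabla\psi|\ge c/\rho$. Moreover $\psi\ge0$ in $\Ob$, and $\psi\ge\frac12$ on $\partial B(y,2\rho)$. By \eqref{gam} and \eqref{large}, $u\le C\mathcal K\rho^{\gamma^*}\psi$ in $\Ob\cap B(y,2\rho)$. So, for $|x-\bar x|<\rho$,
$$u(x)\le C\mathcal K\rho^{\gamma^*-1}|x-\bar x|\le C\mathcal K|x-\bar x|^{\gamma^*}.$$

(ii) The set $\{w_-\ge0\}\cap\{\varrho=\varrho_0\}$ is a compact subset of $\Omega\cup\N$, where $u>0$ by Remark \ref{hopf}. Thus, for small $c>0$, we have $u\ge c\,w_-$ on $\{\varrho=\varrho_0\}$ and on $\D\cap\{\varrho\le\varrho_0\}$. By Lemma \ref{barriers}, $u-c\,w_-$ has no local minimum in $\Omega\cup\N$. Hence $u\ge c\,w_-$, and Lemma \ref{barriers}(iv) concludes the proof.
\end{proof}

Solutions as in (ii) do exist. When $\Gamma$ is of class $C^2$ one can take $f=1$ and any $\alpha>-1$, by \cite[Theorems 4.10 and 3.3]{BDL}. For $\alpha=0$ one can also use Theorem \ref{main2} below.

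\section{Global H\"older regularity for arbitrary Dirichlet sets}

\subsection{A sufficient condition}

From now on $\D$ is any nonempty closed subset of $\partial\Omega$. For $E\subset\partial\Omega$ and $s>0$ let
$$I_s(E)=\bigcup\left\{\Delta(y,2\rho):\ y\in\partial\Omega,\ 0<\rho\le s,\ \Delta(y,\rho)\subset E\right\}.$$
Given $q\in(0,\frac12]$, $r>0$ and $n\ge1$, we define relatively open sets $E^n_n\subset\dots\subset E^n_0$ by
$$E^n_n=\{y\in\partial\Omega:\dist(y,\D)<q^nr\},\qquad E^n_k=I_{q^kr}(E^n_{k+1})\quad(0\le k<n).$$

\begin{defi}\label{thick}
For $\bar x\in\D$, let $\tau_q(\bar x,r)$ be the supremum of the numbers $\tau\in[0,1]$ such that, for every $n$, the set $E^n_0$ contains a surface ball of radius $\tau r$ centered in $\Delta(\bar x,r)$. We say that $\D$ is \emph{$q$-thick} if
$$\liminf_{J\to\infty}\ \inf_{\bar x\in\D}\ \frac1J\sum_{j=1}^J\tau_q(\bar x,2^{-j})>0,$$
and that it is \emph{thick} if it is $q$-thick for every $q\in(0,\frac12]$.
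\end{defi}

No differential equation enters this definition.

\begin{prop}\label{suff}
If $\D$ is $q$-thick for some $q\le1/(2C_1)$, then \eqref{decay} holds with $\gamma\in(0,1)$ and $C_0$ depending only on $\Omega,\D,q,a,A$.
\end{prop}

\begin{proof}
Fix $\bar x\in\D$ and let $\mu(r)$ be the maximum of $U=u^+$ on $\Ob\cap\overline B(\bar x,r)$. We claim that, if $r\le\rho_0/2$ and $\tau_q(\bar x,r)>\tau>0$, then
\begin{equation}\label{hole}
\mu(r)\le C_\tau\big(\mu(16r)-\mu(r)+Kr\big).
\end{equation}
Let $Q=\Ob\cap\overline B(\bar x,16r)$ and $\lambda=K+(\mu(16r)-\mu(r))/r$. Take $x_0\in\overline B(\bar x,r)$ with $U(x_0)=\mu(r)$, and let $z$ maximize $U-\lambda|\cdot-x_0|$ on $Q$. Then $z$ is a $\lambda$-point in $Q$. Since $\lambda|z-x_0|\le U(z)-U(x_0)\le\lambda r$, we have $|z-\bar x|\le2r$.

Fix $n$ and take $\Delta(y,\tau r)\subset E^n_0$ with $y\in\Delta(\bar x,r)$. Apply Lemma \ref{key} at $y$ with the radii $2r,r,r/2,\dots$. This gives a $\lambda_0$-point $z_0\in\Delta(y,\tau r)$, where $\lambda_0=C\lambda$ and $C$ depends only on $\tau$ and $C_1$.

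Suppose that $k<n$ and that $z_k\in E^n_k$ is a $C_1^k\lambda_0$-point. By definition, $z_k\in\Delta(y',2\rho)$ for some $\Delta(y',\rho)\subset E^n_{k+1}$ with $\rho\le q^kr$. Lemma \ref{key} gives a $C_1^{k+1}\lambda_0$-point $z_{k+1}\in E^n_{k+1}$ with $|z_{k+1}-z_k|\le3q^kr$. All the $z_k$ lie in $B(\bar x,8r)$, so the balls required by the lemma lie in $B(\bar x,16r)$. Since $C_1q\le\frac12$,
$$\mu(r)\le U(z_0)+3\lambda_0r\le U(z_n)+3\lambda_0r\Big(1+\sum_{k\ge0}C_1^{k+1}q^k\Big)\le U(z_n)+C_\tau\lambda r .$$
Now $\dist(z_n,\D)<q^nr$, and $U$ is upper semicontinuous and vanishes on $\D$. Letting $n\to\infty$ we get \eqref{hole}.

The function $\tilde\mu(r)=\mu(r)+Kr$ is nondecreasing. By \eqref{hole}, $\tilde\mu(r)\le\vartheta\tilde\mu(16r)$ with $\vartheta=\max\{\frac{C_\tau}{1+C_\tau},\frac18\}<1$. By $q$-thickness there is $\tau>0$ such that, for all large $J$ and all $\bar x$, at least $\tau J$ indices $j\le J$ satisfy $\tau_q(\bar x,2^{-j})>\tau$. At least a quarter of them are congruent modulo $4$. Therefore $\tilde\mu(2^{-J})\le C\vartheta^{\tau J/4}(\max U+K)$, which implies \eqref{decay}.
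\end{proof}

\subsection{Necessity of the condition}

The argument has two ingredients. The first is a barrier in a half space, with coordinates $(x,t)\in\R^{N-1}\times[0,\infty)$. It is large at the boundary points which are badly approximated by a given sequence of nets. We fix $\varepsilon=10^{-6}$.

\begin{lemme}\label{Z}
Let $0<\delta\le1/2000$ and $J\ge1$. Let $S_0,\dots,S_J\subset\R^{N-1}$ be closed sets with $\dist(\cdot,S_j)\le\delta^j$ everywhere. There is a lower semicontinuous function $Z\ge0$ on $\R^{N-1}\times[0,1]$ such that:
\begin{itemize}
\item[(i)] for all $j\le J$,
$$Z(x,0)\ge\Big(\frac\delta{20}\Big)^j\exp\Big(\varepsilon\sum_{i<j}\frac{\dist(x,S_i)}{\delta^{i+1}}\Big);$$
\item[(ii)] $Z(x,t)\le C(\delta,t)$ for $t>0$;
\item[(iii)] at each point, $Z$ is touched from above by a smooth function $P$ which satisfies, at that point, $\partial_tP<0$ and
$$\lambda_{\min}(D^2P)\le-c_\delta\big(|D^2P|+|\nabla P|\big).$$
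\end{itemize}
The constants $C(\delta,t)$ and $c_\delta>0$ do not depend on $J$ or on the sets $S_j$.
\end{lemme}

The proof is in Section \ref{app2}. The second ingredient produces suitable nets at the scales where $\tau_q$ is small. Given $q$, we fix $\delta\le1/2000$ so small that
\begin{equation}\label{delta}
\delta\le q^{2b},\qquad\hbox{where}\quad T=\frac2\varepsilon\log\frac{20}\delta,\quad b=\lceil6+\log_2T\rceil .
\end{equation}
This is possible because $b=O(\log\log(1/\delta))$ as $\delta\to0$.

\begin{lemme}\label{nets}
For every $M\ge1$ there is $\tau_0>0$ with the following property. If $\tau_q(\bar x,2\rho)<\tau_0$, there are $J\ge1$ and closed sets $S_j\subset\partial\Omega$, $0\le j\le J$, with $\dist(\cdot,S_j)\le t_j:=\delta^j\rho$ on $\partial\Omega$, such that every $y\in\D\cap\Delta(\bar x,2\rho)$ satisfies
$$\sum_{i<j}\frac{\dist(y,S_i)}{t_{i+1}}>M+Tj\qquad\hbox{for some }j\le J .$$
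\end{lemme}

\begin{proof}
Let $r=2\rho$, $j_0=\lceil M\rceil$ and $\tau_0=\delta^{j_0}/2$. Choose $n$ such that $E^n_0$ contains no surface ball of radius $\tau_0r=t_{j_0}$ centered in $\Delta(\bar x,r)$. The functions $d_k=\dist(\cdot,\partial\Omega\setminus E^n_k)$ on $\partial\Omega$ satisfy $d_0\ge\dots\ge d_n$, and
\begin{gather}
d_0<t_{j_0}\ \hbox{ on }\Delta(\bar x,r),\qquad d_n\ge q^nr\ \hbox{ on }\D,\label{ends}\\
k<n,\quad d_k(y)<2q^kr\quad\Longrightarrow\quad d_{k+1}(y)\le d_k(y)/2 .\label{halve}
\end{gather}
To see \eqref{halve}, let $d_k(y)/2<\rho'\le q^kr$. Then $\Delta(y,2\rho')\not\subset E^n_k$, and so $\Delta(y,\rho')\not\subset E^n_{k+1}$.

Evaluating \eqref{ends} at $\bar x$ gives $q^n<\delta\le q^{2b}$. Hence $J:=\lfloor n/b\rfloor\ge2$, and $bJ\le n<2bJ$.

For $y\in\partial\Omega$, take the least $k\le n$ with $d_k(y)\le t_j$, and let $z_j(y)$ be a point of $\partial\Omega\setminus E^n_k$ nearest to $y$. If there is no such $k$, put $z_j(y)=y$. Let $S_j$ be the closure of $z_j(\partial\Omega)$. Then $\dist(\cdot,S_j)\le t_j$.

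Let $y\in\D\cap\Delta(\bar x,r)$ and $s_i=\dist(y,S_i)/t_{i+1}$. Suppose, by contradiction, that $\sum_{i<j}s_i\le M+Tj$ for all $j\le J$. Define
$$k_j=0\ \hbox{ for }j\le j_0,\qquad k_{j+1}=k_j+2+\lceil\log_2(1+s_j)\rceil\ \hbox{ for }j\ge j_0 .$$
Since $\log_2(1+s)\le\log_2T+2s/T$, for $j_0<j\le J$ we have
$$k_j\le j(5+\log_2T)+2M/T\le bj .$$
We prove by induction that $d_{k_j}(y)\le t_j$ for $j\le J$. For $j\le j_0$ this is \eqref{ends}. Assume it for some $j$ with $j_0\le j<J$. Every $k<k_{j+1}$ satisfies $k<b(j+1)\le\min\{n,2bj\}$. So $3t_j<2q^kr$ by \eqref{delta}, and \eqref{halve} applies to these $k$ at any point where $d_k\le3t_j$.

Choose $y'$ with $|y-z_j(y')|\le\min\{t_j,(1+s_j)t_{j+1}\}$. Then $|y-y'|\le2t_j$, so $d_{k_j}(y')\le3t_j$. Two applications of \eqref{halve} give $d_{k_j+2}(y')\le t_j$. Hence $z_j(y')\notin E^n_{k_j+2}$, and
$$d_{k_j+2}(y)\le\min\{t_j,(1+s_j)t_{j+1}\}.$$
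Applying \eqref{halve} another $\lceil\log_2(1+s_j)\rceil$ times gives $d_{k_{j+1}}(y)\le t_{j+1}$. This completes the induction.

Finally $d_n(y)\le d_{k_J}(y)\le\delta^J\rho\le q^{2bJ}\rho<q^nr$, which contradicts \eqref{ends}.
\end{proof}

\begin{prop}\label{nec}
For every $q\in(0,\frac12]$ there is $\Lambda=\Lambda(q,N)$ with the following property. Let $A/a\ge\Lambda$, $F=\M^+$ and $\alpha>-1$. Suppose there is a supersolution $v$ with datum $0$, not identically zero in $\Omega$, such that $0\le v\le C\dist(\cdot,\D)^\gamma$ for some $\gamma>0$. Then $\D$ is $q$-thick.
\end{prop}

\begin{proof}
Take $\delta$ as in \eqref{delta} and $\Lambda=N/c_\delta$. The functions $P$ of Lemma \ref{Z} then satisfy, at the contact point,
\begin{equation}\label{strict}
\M^-(D^2P)\le-a\big(|D^2P|+|\nabla P|\big)<0 .
\end{equation}

\emph{Step 1: coordinates.} Let $\bar x\in\D$. Parametrize $\partial\Omega$ near $\bar x=X(0)$ as a graph $X(x)$ over the tangent plane. With a standard mollifier $\zeta$ on $\R^{N-1}$, set
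$$G(x,t)=X(x)-t\int\vec n\big(X(x+tz)\big)\zeta(z)\,dz .$$
After an integration by parts, the first derivatives of the last term are averages of the $C^1$ function $\vec n\circ X$. So $G$ is of class $C^2$ up to $t=0$, with bounds independent of $\bar x$. Moreover $DG(0)=I$ in suitable axes, and $\partial_tG(x,0)=-\vec n(X(x))$.

For small $\rho$ we identify the cylinder $\mathcal C=\{|x|\le1,\ 0\le t\le1\}$ with its image in $\Ob$ under $G(\rho\,\cdot)$. For a $C^2$ function $P$ on $\mathcal C$, the Hessian in the original variables is
$$\rho^{-2}\left[D^2P+O(\rho)\big(|D^2P|+|\nabla P|\big)\right],$$
and the outer normal derivative is $-\rho^{-1}\partial_tP$. In particular, for small $\rho$, \eqref{strict} gives $\M^-(D^2P)<0$ in the original variables too. We set
$$m(\rho)=\min\{v(G(x,\rho)):|x|\le\rho\},$$
which is the minimum of $v$ on the top of $\mathcal C$. It is positive by Remark \ref{hopf}.

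\emph{Step 2: one scale.} For $\beta\in\{-\frac1{16},\frac12\}$ let
$$\psi_\beta=e^{-2s}\Big(e^{s(t-\frac32|x|^2+\beta)}-1\Big).$$
We have $\psi_\beta\le1$ and $\partial_t\psi_\beta>0$ in $\mathcal C$, and $\psi_\beta\le0$ for $|x|=1$. We fix $s$ so large that $\M^-(D^2\psi_\beta)>0$ in $\mathcal C$. For small $\rho$, this also holds in the original variables.

Since $\psi_{-1/16}<0$ for $t=0$, the function $v-m(\rho)\psi_{-1/16}$ is nonnegative on $\partial\mathcal C$. It has no interior minimum, so it is nonnegative in $\mathcal C$. Evaluating at $t=\frac12$, $|x|\le\frac12$, we get
\begin{equation}\label{one}
m(\rho/2)\ge c_1m(\rho),\qquad c_1=e^{-2s}(e^{s/16}-1)\in(0,1).
\end{equation}

\emph{Step 3: many scales at the cost of one.} We claim that for every $\ell\ge1$ there is $\tau_0>0$ such that, for all $\rho$ below a threshold independent of $\ell$ and $\bar x$,
\begin{equation}\label{many}
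\tau_q(\bar x,2\rho)<\tau_0\quad\Longrightarrow\quad m(2^{-\ell}\rho)\ge c_1m(\rho).
\end{equation}
Let $\eta=c_1/C(\delta,2^{-\ell})$, with the constant of Lemma \ref{Z}(ii). Choose $M\ge1$ with $\eta\,e^{\varepsilon M/2}\ge1$, and let $\tau_0$, $J$, $S_j$ be given by Lemma \ref{nets}. The closed sets
$$S_j'=\{x:|x|\le3,\ X(\rho x)\in S_j\}\cup\{|x|\ge2\}$$
satisfy $\dist(\cdot,S'_j)\le\delta^j$. For $|x|\le1$ they also satisfy $\dist(x,S'_j)\ge\dist(X(\rho x),S_j)/(2\rho)$.

Let $Z$ be the corresponding function of Lemma \ref{Z}. By Lemma \ref{nets} and the choice of $T$, we have $\eta Z\ge\eta\,e^{\varepsilon M/2}\ge1$ on $\D\cap\mathcal C$. Hence the lower semicontinuous function
$$v-m(\rho)\big(\psi_{1/2}-\eta Z\big)$$
is nonnegative on $\D\cap\mathcal C$, on the top of $\mathcal C$ and on its lateral boundary.

Suppose it has a negative minimum. At that point $v$ is touched from below, up to a constant, by $m(\rho)\phi$, where $\phi=\psi_{1/2}-\eta P$ and $P$ is as in Lemma \ref{Z}(iii). Since $\partial_t\phi>0$, the point is not on $\N$, and $\nabla\phi\ne0$. It is not in $\Omega$ either, because
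$$\M^+(D^2\phi)\ge\M^-(D^2\psi_{1/2})-\eta\,\M^-(D^2P)>0 .$$
So the function is nonnegative in $\mathcal C$. For $t=2^{-\ell}$ and $|x|\le2^{-\ell}$ we have $\psi_{1/2}\ge2c_1$ and $\eta Z\le c_1$. This proves \eqref{many}.

\emph{Step 4: counting.} Let $n_J$ be the number of indices $j\le J$ with $\tau_q(\bar x,2^{-j})\ge\tau_0$. Start from a fixed small dyadic scale, at which $m$ is bounded below uniformly in $\bar x$. Descend by \eqref{many} whenever it applies, and by \eqref{one} otherwise. We reach a scale $\rho\le2^{-J}$ in at most $n_J+J/\ell+1$ steps. Therefore
$$c\,c_1^{\,n_J+J/\ell+1}\le m(\rho)\le C\,2^{-\gamma J}.$$
Choosing $\ell\ge2\gamma^{-1}\log_2(1/c_1)$, we obtain $n_J\ge J/\ell-C$, uniformly in $\bar x$. Since $\sum_{j\le J}\tau_q(\bar x,2^{-j})\ge\tau_0n_J$, the set $\D$ is $q$-thick.
\end{proof}

\subsection{The characterization}

\begin{theo}\label{main2}
Let $\Omega$ be a bounded $C^2$ domain and let $\D\subset\partial\Omega$ be closed and nonempty. The following are equivalent:
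\begin{itemize}
\item[(i)] $\D$ is thick;
\item[(ii)] for all $A\ge a>0$ there is $\gamma\in(0,1)$ such that the global estimate \eqref{E1}--\eqref{E2} holds with exponent $\gamma$, for every $\alpha>-1$ and every $F$ satisfying {\rm(H1)--(H3)};
\item[(iii)] for all $A\ge a>0$, the problem
\begin{equation}\label{model}
-\M^+(D^2u)+u=1\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\D,\qquad\partial_{\vec n}u=0\ \hbox{ on }\N
\end{equation}
has a viscosity solution which is H\"older continuous in $\Ob$.
\end{itemize}
\end{theo}

\begin{proof}
Propositions \ref{suff} and \ref{reduce} show that (i) implies (ii).

For the other implications we use two known facts about \eqref{model}. The Neumann condition in the generalized viscosity sense is equivalent to that of Definition \ref{def} \cite[Remark 2.3]{BDL}. Moreover, for any closed $\D$, an upper semicontinuous subsolution lies below any lower semicontinuous supersolution \cite[Theorem 3.3]{BDL}.

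Assume (ii). The constants $0$ and $1$ are a subsolution and a supersolution of \eqref{model}. Let $u$ be the supremum of all subsolutions $w$ with $0\le w\le1$. Each of them satisfies $-\M^+(D^2w)\le1$, so $0\le u\le C\dist(\cdot,\D)^\gamma$ by \eqref{E1}. Thus the semicontinuous envelopes $u^*$ and $u_*$ vanish on $\D$. By Perron's method \cite{CIL}, they are respectively a subsolution and a supersolution in $\Omega\cup\N$. By comparison $u^*=u_*$, so $u$ is a solution. It is H\"older continuous by \eqref{E2}, and (iii) holds.

Assume (iii), fix $q$, and take $A/a\ge\Lambda(q,N)$. The solution satisfies $0\le u\le1$ by comparison, and it is not identically zero. So $-\M^+(D^2u)\ge0$, and Proposition \ref{nec} shows that $\D$ is $q$-thick.
\end{proof}

\begin{rema}
Since $\D\subset E^n_0$, the set $\D$ is thick if, for all $\bar x\in\D$ and small $r$, it contains a surface ball of radius $cr$ centered in $\Delta(\bar x,r)$. This covers Lipschitz interfaces.
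\end{rema}

In the next two remarks $N=2$ and $\partial\Omega$ contains the segment $[-2,2]\times\{0\}$, which we identify with $[-2,2]$.

\begin{rema}[A thick set of measure zero]
Let $\mathcal C_0=[0,1]$. Obtain $\mathcal C_{i+1}$ by removing from each interval of $\mathcal C_i$, of length $l_i$, its open middle part of length $l_i/(i+3)$. The set $\D=\bigcap\mathcal C_i$ has measure zero.

Given $q$, fix $p$ with $2^{-p}\le q$. For large $i$, the gaps forming $\mathcal C_i\setminus\mathcal C_{i+p}$ are shorter than $l_{i+p}$. They are therefore covered when the intervals of $\mathcal C_{i+p}$ are doubled. Let $r$ be small and let $j$ be the first index with $l_j<r$. Downward induction on $k$ gives $\mathcal C_{j+kp}\subset E^n_k$. Since $l_j\ge r/3$, we get $\tau_q(\bar x,r)\ge\frac16$, so $\D$ is thick.
\end{rema}

\begin{rema}[Positive density is not enough]
Let $\D$ be the compact set of the numbers $\sum_{i\ge1}x_i3^{-i}$, with $x_i\in\{-1,0,1\}$, such that for every $m$ at least half of the first $m$ digits are nonzero. A random walk with positive drift stays nonnegative with positive probability, so $|\D|>0$. If $y^{(m)}$ is the truncation of $y\in\D$ to $m$ digits, then $y^{(m)}+3^{-m}\D\subset\D$. Hence $|\D\cap\Delta(y,r)|\ge cr$ for all $y\in\D$ and $r\le1$.

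Let $Y_k$ be the set of sums of at most $k$ terms $\pm3^{-i}$, $i\ge0$. Adding such a term creates at most one new nonzero digit, so the elements of $Y_k$ have at most $k$ of them. If $y\in\D$, $z\in Y_k$ and $|y-z|<3^{-m}/2$, then $y^{(m)}$ and $z^{(m)}$ differ by $0$ or $\pm3^{-m}$. This gives $m/2\le k+1$. Thus
$$\dist(\D,Y_k)\ge3^{-2k-3}/2 .$$
On the other hand, if $z\in Y_k$ and $|y-z|\le1$, some point of $Y_{k+1}$ lies within $|y-z|/2$ of $y$. So, for small $r$, if $E^n_0$ meets $Y_{k_0}$ then $E^n_n$ meets $Y_{k_0+n}$. For $q<\frac19$ this is impossible when $n$ is large. Every interval of radius $\tau r$ in $[-1,1]$ meets $Y_{k_0}$, with $k_0$ depending only on $\tau r$. We conclude that $\tau_q(\bar x,r)=0$ for all $\bar x\in\D$ and small $r$.

For large $A/a$, the inequality in \eqref{many} then holds for every $\ell$, and its proof did not use the decay of $v$. Consequently \eqref{model} has no continuous solution.
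\end{rema}

\section{Appendix}

\subsection{End of the proof of Proposition \ref{reduce}}\label{app1}

We deduce \eqref{E2} from \eqref{E1} by the method of Ishii and Lions \cite{IL}, with the boundary weight used in \cite{Pa,BDL}. Let
$$\phi(x,y)=MK|x-y|^\gamma E(x,y),\qquad E(x,y)=e^{-(L_0+1)(d(x)+d(y))}.$$
Suppose that $u(x)-v(y)-\max(u-v)^+-\phi(x,y)$ has a positive maximum, attained at $(x,y)$. We shall reach a contradiction for large $M$.

Clearly $\ell=|x-y|>0$. By \eqref{E1}, $\ell^\gamma\le C/M$, and neither $x$ nor $y$ is in $\D$ when $M$ is large. If $x\in\N$, then \eqref{ext} gives
$$\nabla_x\phi\cdot\vec n(x)=MKE\ell^{\gamma-2}\left[\gamma(x-y)\cdot\vec n(x)+(L_0+1)\ell^2\right]>0,$$
against the Neumann condition. In the same way $y\notin\N$. Hence $x,y\in\Omega$.

Set $\mu=MKE\ell^{\gamma-2}$, $e=(x-y)/\ell$, $p=\nabla_x\phi$ and $p'=-\nabla_y\phi$. Both $p$ and $p'$ equal $\mu\ell(\gamma e+O(\ell))$, so $|p|,|p'|>K$ for large $M$. Moreover,
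$$D^2\phi=\mu(\mathcal B+O(\ell)),\qquad\mathcal B=\begin{pmatrix}B&-B\\-B&B\end{pmatrix},\qquad B=\gamma\big(I+(\gamma-2)e\otimes e\big).$$
The theorem on sums \cite[Theorem 3.2]{CIL}, with parameter $1/\mu$, provides $(p,X)\in\overline J^{2,+}u(x)$ and $(p',Y)\in\overline J^{2,-}v(y)$ such that
$$|X|+|Y|\le C\mu,\qquad\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mu\big(\mathcal B+\mathcal B^2+C\ell I\big).$$
Testing on vectors $(\xi,\xi)$ gives $X-Y\le C\mu\ell I$. Testing on $(e,-e)$ gives
$$(X-Y)e\cdot e\le\mu\big(-4\gamma(1-\gamma)+8\gamma^2(1-\gamma)^2+C\ell\big)\le\mu\big(-2\gamma(1-\gamma)+C\ell\big).$$
Thus $\M^+(X-Y)\le\mu(-2a\gamma(1-\gamma)+C\ell)$. By \eqref{large}, its analogue for $v$, and (H2)--(H3),
$$-|p|-|p'|\le F(x,p,X)-F(y,p',Y)\le\mu\big(-2a\gamma(1-\gamma)+C\ell+C\varpi(C\ell)\big).$$
The left hand side is at least $-C\mu\ell$. This is impossible for small $\ell$, that is, for large $M$. \qed

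\subsection{Proof of Lemma \ref{Z}}\label{app2}

Set $t_j=\delta^j$, $\kappa=1/2000$ and $w=1000\,\delta\le\frac12$.

\emph{Step 1: weights and profiles.} Define $\lambda_0=1$ and
$$\lambda_{j+1}(x)=\frac1{20}\lambda_j(x)\exp\Big(\varepsilon\frac{\dist(x,S_j)}{t_{j+1}}\Big).$$
Then
\begin{equation}\label{weights}
\frac{\lambda_j}{20}\le\lambda_{j+1}\le e^{\varepsilon/\delta}\lambda_j,\qquad|\log\lambda_j(x)-\log\lambda_j(z)|\le2\varepsilon\frac{|x-z|}{t_j}.
\end{equation}
For $0<\eta\le\frac12$ let $\chi_\eta(\xi)=\sqrt{|\xi|^2+\eta^2}-|\xi|^2/16$. For $|\xi|\le3$ we have
$$\tfrac34|\xi|\le\chi_\eta\le|\xi|+\eta,\qquad|\nabla\chi_\eta|\le1,\qquad|D^2\chi_\eta|\le1/\eta .$$
If $|\xi|\ge\sqrt\eta$, the radial second derivative of $\chi_\eta$ is at most $\sqrt\eta-\frac18$.

For $h\in[1,7]$ and $k\ge\kappa$, set
$$m_j[h,k,\eta](x)=\min_{z\in S_j,\ |x-z|\le3t_j}\lambda_j(z)\,t_j\Big(h+k\,\chi_\eta\Big(\frac{x-z}{t_j}\Big)\Big).$$
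Every minimizer satisfies $|x-z|<3t_j$. Indeed, there is a competitor within distance $t_j$ of $x$, and $e^{8\varepsilon}(h+\frac32k)<h+\frac94k$. A minimizer thus remains admissible near $x$, and so it provides a smooth function touching $m_j$ from above at $x$.

Let $h(s)=7-s-s^2$ for $s\in[0,2]$. Let $k(s)$ be smooth and nonincreasing, equal to $\kappa$ for $s\ge2\delta$, with $k(\delta)$ so large that
\begin{equation}\label{kbig}
\tfrac12+\tfrac34\big(k(\delta)-\kappa\big)\zeta>\tfrac13e^{\varepsilon\zeta}\qquad\hbox{for }0\le\zeta\le3/\delta .
\end{equation}
Finally fix $\eta\le\min\{w,1/1600\}$ with $2\sqrt\eta\,\sup|k''|\le1$. These choices depend only on $\delta$.

\emph{Step 2: definition of $Z$.} Let $I_j=[t_{j+1},2t_j]$ for $j<J$, and $I_J=[0,2t_J]$. For $t\in I_j$ set
$$Z_j(x,t)=\sum_{i<j}m_i[h(2\delta),\kappa,w](x)+m_j[h(t/t_j),k(t/t_j),\eta](x),$$
and define
$$Z(x,t)=\min\{Z_j(x,t):t\in I_j\}.$$
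This function is positive and lower semicontinuous. By \eqref{weights}, the term of index $j$ in $Z(x,0)=Z_J(x,0)$ is at least $\lambda_j(x)t_j$, which is (i). If $t\ge t_{j+1}$, only the weights $\lambda_0,\dots,\lambda_j$ are needed to bound $Z(x,t)$, and (ii) follows from \eqref{weights}.

\emph{Step 3: matching the layers.} We claim that, for $j<J$,
\begin{equation}\label{match}
Z_j<Z_{j+1}\ \hbox{ at }t=2t_{j+1},\qquad Z_{j+1}<Z_j\ \hbox{ at }t=t_{j+1}.
\end{equation}
The first inequality holds because $\chi_\eta\le\chi_w$ and $m_{j+1}>0$.

For the second, let $z$ be a minimizer for $m_j[h(\delta),k(\delta),\eta](x)$, and set $\zeta=|x-z|/t_{j+1}\le3/\delta$. We use $z$ as a competitor in $m_j[h(2\delta),\kappa,w](x)$. Since $h(\delta)-h(2\delta)\ge\delta$, $\chi_w\le\chi_\eta+w$ and $\kappa w=\delta/2$, we get
$$m_j[h(\delta),k(\delta),\eta](x)-m_j[h(2\delta),\kappa,w](x)\ge\lambda_j(z)t_{j+1}\Big(\tfrac12+\tfrac34\big(k(\delta)-\kappa\big)\zeta\Big).$$
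On the other hand, $h(1)=5$ and $\dist(x,S_j)\le\zeta t_{j+1}$. So \eqref{weights} gives
$$m_{j+1}[h(1),\kappa,\eta](x)\le6\lambda_{j+1}(x)t_{j+1}\le\tfrac13\lambda_j(z)t_{j+1}e^{\varepsilon\zeta}.$$
The second inequality in \eqref{match} now follows from \eqref{kbig}.

\emph{Step 4: proof of {\rm(iii)}.} Fix $(x,t)$ and an index $j$ with $Z(x,t)=Z_j(x,t)$. By \eqref{match}, either $t$ is interior to $I_j$, or $t=0$ and $j=J$. In both cases $Z\le Z_j$ near $(x,t)$. Freeze minimizers $z_0,\dots,z_j$ in the terms of $Z_j(x,t)$. This gives a smooth function
$$P=P_0(x)+\lambda_j(z_j)\,t_j\Big(h(t/t_j)+k(t/t_j)\chi_\eta(\xi)\Big),\qquad\xi=\frac{x-z_j}{t_j},$$
which touches $Z$ from above. Here $P_0$ collects the terms of index $i<j$. Clearly $\partial_tP\le-\lambda_j(z_j)<0$.

Set $\mu=\lambda_j(z_j)/t_j$. By \eqref{weights}, $\lambda_i(z_i)\le e^{12\varepsilon}20^{j-i}\lambda_j(z_j)$. Hence $|\nabla P_0|\le C\mu$, and
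$$|D^2P_0|\le\sum_{i<j}\frac{\kappa\lambda_i(z_i)}{w\,t_i}\le\frac{\kappa\mu}{1000}\cdot\frac{20\,e^{12\varepsilon}}{1-20\delta}\le\frac{\kappa\mu}{40}.$$
Therefore $|D^2P|+|\nabla P|\le C(\delta)\mu$.

If $|\xi|\le\sqrt\eta$, then $\partial_{tt}P=\mu(-2+k''\chi_\eta)\le-\mu$. If $|\xi|\ge\sqrt\eta$, the second derivative of $P$ in the horizontal direction $\xi/|\xi|$ is at most
$$\kappa\mu\Big(\sqrt\eta-\frac18\Big)+\frac{\kappa\mu}{40}\le-\frac{\kappa\mu}{20}.$$
In both cases $\lambda_{\min}(D^2P)\le-\kappa\mu/20$, which proves (iii). \qed

\end{document}
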